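\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Semi-Classical Limit from the Dirac Equation
to Relativistic Vlasov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Golse, Leopold, Mauser, M\"oller and
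Saffirio on the limit $\hbar\to0$ of the Dirac equation with rough,
time-dependent external potentials, for mixed states whose Wigner transforms
are bounded in $L^2$. In the kinetic momentum variable, the electron and
positron projections are smooth and independent of the potentials. A single
Taylor expansion then gives the limit equation together with its initial
datum, and the Lagrange multiplier is obtained afterwards by linear algebra.
We keep the original hypotheses on the potentials. The original statement
needs four amendments, concerning a subsequence, a normalization, a sign and
the Sobolev class of one term of the multiplier. We show that each of them is
necessary.
\end{abstract}

\section{Introduction}

A relativistic particle of spin $\frac12$ in external potentials $(A_0,A)$ is
described by a spinor $\Psi(t)\in L^2(\R^3,\mathbb C^4)$ solving the Dirac
equation
\begin{equation}\label{eq:dirac}
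i\eps\partial_t\Psi=H\Psi,\qquad
H=\alpha\cdot(-i\eps\nabla-A(t,x))+\beta-A_0(t,x).
\end{equation}
Here $\eps\in(0,1]$ is the scaled Planck constant, and the Dirac matrices
$\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute with each other
and square to the identity.

For smooth, time-independent potentials, the limit $\eps\to0$ was obtained
with Wigner matrices by G\'erard, Markowich, Mauser and Poupaud \cite{GMMP}.
Spohn \cite{Spohn} derived the classical spin precession from it. Golse,
Leopold, Mauser, M\"oller and Saffirio \cite{GLMMS} treated time-dependent
potentials of low regularity and mixed states with an $L^2$ bound. They wrote
the limit as a matrix Liouville equation with a Lagrange multiplier. Golse and
M\"oller \cite{GMrate} have since proved a convergence rate by duality. Their
result requires smoother potentials and data, so it does not contain that of
\cite{GLMMS}.

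The purpose of this paper is to simplify the proof of the result of
\cite{GLMMS}, which reads informally as follows.

\begin{theorem*}
If the Wigner matrices of a family of mixed states are bounded in $L^2$, their
weak limits commute with the Dirac symbol and solve a matrix Liouville
equation. The traces of their two diagonal blocks solve the relativistic
Vlasov equations for electrons and positrons.
\end{theorem*}

In \cite{GLMMS} the multiplier is first produced as the limit of the singular
term in the Wigner equation. Its structure is then determined and used to
define a trace at $t=0$, which is identified in a further step. We reverse
this order. We pass to the kinetic momentum $v=\xi-A$ before taking the limit,
and use test functions that commute with $\alpha\cdot v+\beta$. The singular
term is then absent and the initial datum comes with the limit. No regularity
theory for the projections is needed, and the spin equation reduces to one
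anticommutator.

The ingredients have known sources. Removing the singular term by projection
is the method of \cite{GMMP,Spohn}, and commuting test functions are central
to \cite{GMrate}. Wigner functions of the kinetic momentum go back to
Stratonovich \cite{Strat}, and are used for the Dirac equation in \cite{BGR}.
Our shifted Wigner function is compared with Stratonovich's in \cite{GMav}, by
an estimate similar to \eqref{eq:remainder} below. The pairing of an $L^2$
Wigner function with an $H^1$ potential comes from \cite{LP,MM}, and the use
of Husimi functions from \cite{LP}. Lemma~\ref{lem:odd} adapts the Plancherel
argument behind Kato smoothing and velocity averaging \cite{Kato,GLPS}.
Lemma~\ref{lem:mass} is a variant of the usual cutoff proof of charge
conservation, cf.\ \cite{Rein}. For the geometry of the spin terms see
\cite{EW,LF}.

\subsection{The relativistic Vlasov equation}

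Set $\jv=\sqrt{1+|v|^2}$, $\hat v=v/\jv$, $E=\nabla A_0-\partial_tA$ and
$B=\nabla\times A$. The Vlasov equations for electrons ($+$) and positrons
($-$) are $D_\pm f_\pm=0$, where
\begin{equation}\label{eq:D}
D_\pm=\partial_t\pm\hat v\cdot\nabla_x+L^\pm\cdot\nabla_v,\qquad
L^\pm=E\pm\hat v\times B .
\end{equation}
By the chain rule, $D_\pm$ is the operator $\partial_t-\{\lambda_\pm,\cdot\}$
written in the variable $v=\xi-A(t,x)$, with $\lambda_\pm=\pm\jv-A_0$.

\subsection{The Dirac--von Neumann equation}

A mixed state is a density operator $R=R^*\ge0$ of trace one on
$L^2(\R^3,\mathbb C^4)$. It evolves by
\begin{equation}\label{eq:vN}
i\eps\partial_tR=[H,R],\qquad R|_{t=0}=R_\ini .
\end{equation}
Its charge and current densities are $\rho^\eps=\tr R(t,x,x)$ and
$J^\eps_k=\tr(\alpha_kR(t,x,x))$. The symbol of $H$ is $P=P_0(v)-A_0$, where
\[
P_0(v)=\alpha\cdot v+\beta=\jv S(v),\qquad S^2=1 .
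\]
The eigenvalues of $P$ are $\lambda_\pm$, and its eigenprojections are
$\Pi_\pm=\frac12(1\pm S)$.

\subsection{The Dirac--Wigner equation}

Put $K^\eps(t,x,y)=R(t,x+\frac{\eps y}2,x-\frac{\eps y}2)$. The Wigner matrix
and its version in the kinetic momentum are
\[
W^\eps(t,x,\xi)=\frac1{(2\pi)^3}\int K^\eps(t,x,y)e^{-i\xi\cdot y}\,dy,\qquad
F^\eps(t,x,v)=W^\eps(t,x,v+A(t,x)).
\]
For any pair $W,F$ related by this change of variables, the chain rule gives
\begin{equation}\label{eq:chain}
\partial_tW-\tfrac12(\{P,W\}-\{W,P\})=(\partial_t+\T)F,
\end{equation}
where
\begin{equation}\label{eq:T}
\T F=E_j\partial_{v_j}F+\tfrac12\big[\alpha_k,\
\partial_{x_k}F+B_{jk}\partial_{v_j}F\big]_+,\qquad
B_{jk}=\partial_jA_k-\partial_kA_j .
\end{equation}
Note that $B_{jk}\hat v_k=(\hat v\times B)_j$. We shall see that
$(\partial_t+\T)F^\eps=\frac1{i\eps}[P_0,F^\eps]+o(1)$.

\section{Main results}

The two theorems below are Theorems 1 and 2 of \cite{GLMMS}, with the
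amendments listed in Remark~\ref{rem:compare}.

\begin{theorem}\label{thm:1}
Let $A\in C^1(\R,H^s(\R^3))$ with $s>5/2$, and $A_0\in C^1(\R,H^1(\R^3))$. Let
$R$ solve \eqref{eq:vN}, where the density operators $R_\ini$ satisfy
\begin{equation}\label{eq:hyp}
\|R_\ini\|_{\mathfrak S^2}^2\le C(2\pi\eps)^3,\qquad
\Pi_\pm W^\eps(0)\Pi_\pm\rightharpoonup W^\ini_\pm
\quad\text{weakly in }L^2(\R^6).
\end{equation}
Then every sequence $\eps\to0$ has a subsequence along which the following
holds.
\begin{enumerate}[(a)]
\item $W^\eps\to W$ weakly$^*$ in $L^\infty(\R,L^2(\R^6))$, and
$W^\eps(t)\rightharpoonup W(t)$ for almost every $t$. The blocks
$\Pi_\pm W^\eps(t)\Pi_\pm$ converge weakly, locally uniformly in $t$. The
limit $W(t)$ is nonnegative, integrable and weakly continuous in $t$.

\item There is a unique distribution $Y$ with $\Pi_\pm Y\Pi_\pm=0$ such that
\begin{equation}\label{eq:liouville}
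\begin{gathered}
\partial_tW=-i[P,Y]+\tfrac12(\{P,W\}-\{W,P\})
\quad\text{in }H^{-1}_\loc(\R^7),\\
[P,W]=0,\qquad W|_{t=0}=W^\ini_++W^\ini_- .
\end{gathered}
\end{equation}
It is Hermitian and is given by
\begin{equation}\label{eq:Y}
Y=-\frac{i}{4\langle\xi-A\rangle^2}
\Big([\partial_tP,W]+\tfrac12\big[P,\{P,W\}-\{W,P\}\big]\Big).
\end{equation}

\item $Y$ is the sum of an element of $L^\infty_\loc(\R,H^{-1}_\loc(\R^6))$
and the locally integrable function
$Y_0=-\frac i{4\jv^2}[\alpha\cdot\nabla A_0,W]$. If
$\nabla A_0\in L^\infty_\loc(\R,L^3_\loc)$, then
$Y\in L^\infty_\loc(\R,H^{-1}_\loc(\R^6))$.

\item The mass $\iint\tr W(t)\,dx\,d\xi$ does not depend on $t$. If it equals
$1$ initially, then for almost every $t$, narrowly on $\R^3$,
\[
\rho^\eps(t)\to\rho(t):=\int\tr W(t)\,d\xi,\qquad
J^\eps_k(t)\to J_k(t):=\int\tr(\alpha_kW(t))\,d\xi .
\]
\end{enumerate}
\end{theorem}

The second theorem separates electrons from positrons.

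\begin{theorem}\label{thm:2}
In the situation of Theorem~\ref{thm:1}, $W_\pm=\Pi_\pm W\Pi_\pm$ solves
\begin{equation}\label{eq:spin}
\partial_tW_\pm=\{\lambda_\pm,W_\pm\}+[H_{\rm be}+H_{\rm pc},W_\pm]
\quad\text{in }H^{-1}_\loc(\R^7),\qquad W_\pm|_{t=0}=W_\pm^\ini,
\end{equation}
with the Berry term and the Poissonian curvature
\[
H_{\rm be}=[\Pi_\pm,\{\lambda_\pm,\Pi_\pm\}-\partial_t\Pi_\pm],\qquad
H_{\rm pc}=\pm\langle\xi-A\rangle\,\Pi_\pm\{\Pi_\mp,\Pi_\mp\}\Pi_\pm .
\]
The densities $f_\pm(t,x,v)=\tr W_\pm(t,x,v+A(t,x))$ solve $D_\pm f_\pm=0$ in
$H^{-1}_\loc(\R^7)$ with the corresponding initial data, and
\[
\rho=\int(f_++f_-)\,dv,\qquad J=\int\hat v\,(f_+-f_-)\,dv .
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem 1 of \cite{GLMMS} (we refer throughout to the arXiv version) cannot
hold exactly as printed. The differences from our statement are these.
\begin{enumerate}[(i)]
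\item \emph{Normalization.} The condition
$\iint\tr(W^\ini_++W^\ini_-)=1$ is absent from that statement and is assumed
in its proof (Lemma 8 there). It is necessary, see
Appendix~\ref{app:normal}.
\item \emph{Subsequences.} A subsequence is extracted in that proof
(Proposition 2 there). Even for $A=A_0=0$, the currents of the whole family
can fail to converge at every time of an interval, see
Appendix~\ref{app:subseq}.
\item \emph{Sign.} The term $[\partial_tP,W]$ in \eqref{eq:Y} has the opposite
sign there. Since $Y$ is unique, the sign is forced. It already appears
correctly in \cite{GMrate}.
\item \emph{Regularity of $Y$.} The property $Y\in H^{-1}_\loc$ is asserted
there for $A_0\in C^1(\R,H^1)$, but its proof uses $A_0(t)\in H^s$ with
$s>5/2$ (Lemma 1(b) and Proposition 2 there). Part (c) covers that case. For
general $A_0\in H^1$ the property is false, see Appendix~\ref{app:Y}.
\end{enumerate}
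The further assumption of \cite{GLMMS} that
$\sqrt{1-\Delta}\,R_\ini\sqrt{1-\Delta}$ is trace class is not needed.
\end{remark}

\begin{remark}
If $A_0\in C^1(\R,H^s)$ with $s>5/2$, then $W$ is unique and the whole family
$W^\eps$ converges weakly$^*$, see Appendix~\ref{app:unique}. For
$A_0\in C^1(\R,H^1)$, uniqueness of $W$ is proved neither in \cite{GLMMS} nor
here.
\end{remark}

\subsection{Notation}

Repeated indices are summed, $[M,N]_+=MN+NM$, and
$\{M,N\}=\partial_{x_k}M\,\partial_{\xi_k}N-\partial_{\xi_k}M\,\partial_{x_k}N$.
We write $\tr$ for the trace on $\mathbb C^4$, $\mathfrak S^2$ for the
Hilbert--Schmidt class, and $\langle F,\phi\rangle=\iint\tr(F\phi)\,dx\,dv$.
Test functions are matrix-valued unless stated otherwise.

A matrix function is \emph{even} if it commutes with $S$, and \emph{odd} if it
anticommutes with $S$. Every $M$ is the sum of its even part
\[
M^\ev=\tfrac12(M+SMS)=\Pi_+M\Pi_++\Pi_-M\Pi_-
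\]
and an odd part. Odd matrices have trace zero, so
$\langle F^\ev,\phi\rangle=\langle F,\phi^\ev\rangle$.

Since $s>5/2$, the map $(t,x,\xi)\mapsto(t,x,\xi-A)$ is a volume-preserving
$C^1$ diffeomorphism. The distributions in our theorems have order at most
one, so they can be composed with this map and multiplied by $C^1$ functions.
Products such as $E_j\partial_{v_j}F$ are defined by integration by parts in
the momentum variable, and $[P,\cdot]$ means $[P_0,\cdot]$.

\section{Proof of the main theorems}

\subsection{Outline of the proof}

Lemma~\ref{lem:weak} is the only place where the quantum dynamics is used.
Applied to even test functions, it gives the limit equation. Applied to odd
test functions, it shows that the odd part of $F^\eps$ disappears
(Lemma~\ref{lem:odd}). Lemma~\ref{lem:algebra} computes the diagonal blocks of
the limit equation, and Lemma~\ref{lem:mass} shows that no mass is lost.

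The last assertion of Theorem~\ref{thm:1} is the reason for the form of
Lemmas~\ref{lem:odd} and \ref{lem:mass}. Its proof in \cite{GLMMS} uses the
convergence of $W^\eps(t)$ at fixed times and the integrability of
$\nabla A_0\tr W$ over all of phase space. Neither follows from the $L^2$
bounds alone.

\subsection{Preliminaries}

Let $V=\alpha\cdot A+A_0\in C^1(\R,H^1)$. From
$\|V\psi\|_2\le C\|V\|_6\|\psi\|_2^{1/2}\|\nabla\psi\|_2^{1/2}$ and the
Kato--Rellich theorem, $H(t)$ is self-adjoint on $H^1$, and
$t\mapsto H(t)\psi$ is $C^1$ for each $\psi\in H^1$. By Kato's theorem
(\cite[Theorem X.70]{RS}, \cite{SG}), such a family has a strongly continuous
unitary propagator $U(t)$ which preserves $H^1$ and solves \eqref{eq:dirac}
there. The solution of \eqref{eq:vN} is $R(t)=U(t)R_\ini U(t)^*$. Its kernel
satisfies \eqref{eq:vN} in the sense of distributions: this is clear for
finite-rank data with range in $H^1$, and follows in general by density in
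$\mathfrak S^2$. By Plancherel's theorem and \eqref{eq:hyp},
\begin{equation}\label{eq:L2}
\|F^\eps(t)\|_2^2=\|W^\eps(t)\|_2^2=(2\pi)^{-3}\|K^\eps(t)\|_2^2
=(2\pi\eps)^{-3}\|R_\ini\|_{\mathfrak S^2}^2\le C .
\end{equation}

\begin{lemma}\label{lem:weak}
For $\phi\in C_c^\infty(\R^6)$, the function
$t\mapsto\langle F^\eps(t),\phi\rangle$ is $C^1$ and
\begin{equation}\label{eq:weak}
\frac d{dt}\langle F^\eps,\phi\rangle
=\frac i\eps\langle F^\eps,[P_0,\phi]\rangle+\langle F^\eps,\T\phi\rangle+o(1)
\qquad(\eps\to0).
\end{equation}
The $o(1)$ is uniform, and $\|\T\phi\|_2$ is bounded, for $|t|\le T$ and
$\phi$ in a bounded subset of $C_c^\infty$.
\end{lemma}

\begin{proof}
The bound on $\T\phi$ holds because $E,B\in C(\R,L^2)$. In the variables
$(x,y)$, equation \eqref{eq:vN} for $K=K^\eps$ is
\[
\partial_tK+\tfrac12[\alpha_k,\partial_{x_k}K]_+
=\frac1{i\eps}\Big([\alpha_k,-i\partial_{y_k}K]+[\beta,K]
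-V(x+\tfrac{\eps y}2)K+KV(x-\tfrac{\eps y}2)\Big).
\]
Write $V(x\pm\frac{\eps y}2)=V(x)\pm\frac\eps2\,y\cdot\nabla V(x)+\eps q_\pm$.
Taylor's formula with integral remainder gives
\[
\|q_\pm(t,\cdot,y)\|_{L^2_x}\le|y|\,\mu(\eps|y|),\qquad
\mu(r):=\sup_{|t|\le T,\ |z|\le r}\|\nabla V(t,\cdot+z)-\nabla V(t)\|_2 .
\]
The function $\mu$ is bounded and tends to $0$ as $r\to0$, because
$\{\nabla V(t):|t|\le T\}$ is compact in $L^2$. Taking the Fourier transform
in $y$, we get
\[
\partial_tW^\eps-\tfrac12(\{P,W^\eps\}-\{W^\eps,P\})
=\frac1{i\eps}[P,W^\eps]+r^\eps,
\]
where $r^\eps$ is the transform of $i(q_+K-Kq_-)$.

Test this equation with $\phi(x,\xi-A(t,x))$. This amounts to testing the
equation for $K$ with $e^{-iy\cdot A(t,x)}\widehat\phi(x,y)$, where
$\widehat\phi$ is the Fourier transform in $v$. The latter function is
admissible: it is $C^1$, compactly supported in $x$, and rapidly decreasing in
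$y$ together with its first derivatives. By \eqref{eq:chain} and the
antisymmetry of $\T$ for $\langle\cdot,\cdot\rangle$, we obtain
\eqref{eq:weak}, with a right-hand side that is continuous in $t$. By the
Cauchy--Schwarz inequality, the error term is at most
\begin{equation}\label{eq:remainder}
C\|K\|_2\Big(\int|y|^2\mu(\eps|y|)^2\sup_x|\widehat\phi(x,y)|^2\,dy\Big)^{1/2}.
\end{equation}
This tends to zero by \eqref{eq:L2} and dominated convergence.
\end{proof}

Next we compute the diagonal blocks of $\partial_t+\T$. Set
\[
S_j=\partial_{v_j}S,\qquad\Gamma_j=\tfrac12SS_j,\qquad
\Omega=\tfrac14\jv B_{jk}S_jS_k .
\]
Differentiating $S^2=1$ shows that $S_j$ is odd. Hence $\Gamma_j$ is odd,
$\Omega$ is even, and both are anti-Hermitian. Differentiating $P_0=\jv S$
splits $\alpha_k$ into its even and odd parts:
\begin{equation}\label{eq:alpha}
\alpha_k=\hat v_kS+\jv S_k .
\end{equation}

\begin{lemma}\label{lem:algebra}
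Let $F\in L^2_\loc(\R^7)$ be even and $F_\pm=\Pi_\pm F\Pi_\pm$. Then
\[
\Pi_\pm\big((\partial_t+\T)F\big)\Pi_\pm
=D_\pm F_\pm+[L^\pm_j\Gamma_j\mp\Omega,F_\pm].
\]
\end{lemma}

\begin{proof}
The derivatives $\partial_tF$ and $\partial_{x_k}F$ are even. Differentiating
$F=SFS$ shows that the odd part of $\partial_{v_j}F$ is $-[\Gamma_j,F]$. Its
even part is therefore $\nabla_jF:=\partial_{v_j}F+[\Gamma_j,F]$. By
\eqref{eq:T} and \eqref{eq:alpha},
\[
(\T F)^\ev=E_j\nabla_jF+\hat v_kS\,(\partial_{x_k}F+B_{jk}\nabla_jF)
-\tfrac12\jv B_{jk}\big[S_k,[\Gamma_j,F]\big]_+ .
\]
Moving $S$ to the left, we find
\[
2\big[S_k,[\Gamma_j,F]\big]_+=S\,(S_kFS_j+S_jFS_k-S_kS_jF-FS_jS_k).
\]
Since $B_{jk}$ is antisymmetric, the last term of $(\T F)^\ev$ equals
$-S[\Omega,F]$. Now multiply by $\Pi_\pm$ on both sides. The projections pass
through $\nabla_j$, which is a derivation with $\nabla_jS=(S_j)^\ev=0$, and
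$S$ becomes $\pm1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

The odd part of $F^\eps$ oscillates on the time scale $\eps$, with a frequency
that depends on $v$. This makes its averages small for most times.

\begin{lemma}\label{lem:odd}
If $\phi\in C_c^\infty(\R^6)$ is odd, then $\langle F^\eps,\phi\rangle\to0$ in
$L^2(-T,T)$ for every $T>0$.
\end{lemma}

\begin{proof}
By linearity we may assume $\phi=\Pi_\pm\phi\Pi_\mp$, so that
$[P_0,\phi]=\pm2\jv\phi$. Let
\[
u(t,\tau)=\langle F^\eps(t),e^{\pm2i\tau\jv}\phi\rangle .
\]
Use polar coordinates in $v$ with radial variable $\omega=\jv$, so that
$dv=\omega|v|\,d\omega\,d\sigma$. Then
$u(t,\tau)=\int_1^\infty e^{\pm2i\tau\omega}m(\omega)\,d\omega$, where
$m=\omega|v|\iint\tr(F^\eps(t)\phi)\,dx\,d\sigma$. The Cauchy--Schwarz
inequality gives $\|m\|_2\le C_\phi\|F^\eps(t)\|_2$. By Plancherel's theorem,
\[
\int_\R|u(t,\tau)|^2\,d\tau\le C_\phi\qquad\text{for all }t\text{ and }\eps .
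\]
Fix $N\ge1$ and let $\eps\le1/N$. For $0\le\tau\le N$ and bounded $t$,
Lemma~\ref{lem:weak} says that $\eps\partial_tu=\partial_\tau u+O_N(\eps)$.
Hence $u(t+\eps\tau,0)=u(t,\tau)+O_N(\eps)$, and
\[
N\int_{-T}^T|u(t,0)|^2\,dt
\le\int_0^N\!\!\int_{-T-1}^T|u(t+\eps\tau,0)|^2\,dt\,d\tau
\le2(2T+1)C_\phi+O_N(\eps^2).
\]
Let $\eps\to0$ and then $N\to\infty$.
\end{proof}

For the conservation of mass we cut off in the energy. Its derivative along
the flow does not contain the rough field $\nabla A_0$.

\begin{lemma}\label{lem:mass}
Let $f(t)\ge0$ be bounded in $L^1\cap L^2(\R^6)$ and weakly continuous in
$L^2$. If $D_\pm f=0$, then $\iint f(t)\,dx\,dv$ is constant.
\end{lemma}

\begin{proof}
Write $D=D_\pm$ and $\lambda=\lambda_\pm$. Then
\[
D\jv=\hat v\cdot E,\qquad D\lambda=-\partial_tA_0\mp\hat v\cdot\partial_tA .
\]
Thus $|D\lambda|\le h:=|\partial_tA_0|+|\partial_tA|$. By Sobolev's embedding,
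$h$ and $A_0$ are bounded in $L^4\cap L^6$ for $|t|\le T$. Take
$\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$ and $0\le\chi\le1$. For
$m\ge4n\ge4$, set
\[
\zeta=\chi(\lambda/n)\,\chi(\jv/m)\,\chi(\langle x\rangle/m).
\]
The field $(\pm\hat v,L^\pm)$ is divergence-free, so
$\big[\iint f\zeta\big]_0^t=\int_0^t\iint f\,D\zeta$. To justify this test
function, mollify $A_0$ in the definition of $\zeta$. The supports stay in a
fixed compact set, and both $\zeta$ and $D\zeta$ converge in $L^2$.

For fixed $(t,x)$, the shell $\{v:|\lambda|\le2n\}$ has volume at most
$Cn(n+|A_0|)^2$. Where the derivative of the second factor contributes, we
have $m/2\le|A_0|\le3m$, and this volume is at most $Cnm^2$. H\"older's
inequality gives
\[
\iint f|D\zeta|\le
\frac Cn\|f\|_{4/3}\Big(\int h^4\,n(n+|A_0|)^2\,dx\Big)^{1/4}
+C\sqrt n\,\|f\|_2\,\big\|E\,\mathbf 1_{|A_0|\ge m/2}\big\|_2
+\frac Cm\|f\|_1 .
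\]
The first term is at most $C_Tn^{-1/4}$. The time integrals of the other two
tend to zero as $m\to\infty$, by dominated convergence. Therefore
$\big|\big[\iint f\chi(\lambda/n)\big]_0^t\big|\le C_Tn^{-1/4}$ for
$|t|\le T$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\underline{Proof of (a).} For even $\phi$ the singular term in \eqref{eq:weak}
vanishes. The functions $\langle(F^\eps)^\ev,\phi\rangle
=\langle F^\eps,\phi^\ev\rangle$ are therefore equi-Lipschitz on bounded time
intervals, for each $\phi\in C_c^\infty$. Apply the Arzel\`a--Ascoli theorem
and Lemma~\ref{lem:odd} to a countable set of test functions that is dense in
$L^2$. By \eqref{eq:L2} and a diagonal argument, we obtain a subsequence and
an even, weakly continuous $F$ such that
\[
F^\eps(t)^\ev\rightharpoonup F(t)\ \text{ locally uniformly in }t,\qquad
F^\eps(t)\rightharpoonup F(t)\ \text{ for almost every }t .
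\]
Weak$^*$ convergence follows by dominated convergence. Set
$W(t,x,\xi)=F(t,x,\xi-A)$.

For positivity, let $g_\eps(x)=(\pi\eps)^{-3/2}e^{-|x|^2/\eps}$ and consider
the Husimi matrix $\widetilde W^\eps=W^\eps*(g_\eps\otimes g_\eps)$. For a
pure state $\psi$ it equals $ww^*$, where
$w=(2\pi\eps)^{-3/2}\int\psi(z)g_\eps(x-z)^{1/2}e^{-i\xi\cdot z/\eps}\,dz$.
Summing over the eigenfunctions of $R$ gives
\begin{equation}\label{eq:husimi}
\widetilde W^\eps\ge0,\qquad
\int\widetilde W^\eps\,d\xi=g_\eps*R(t,x,x),\qquad
\iint\tr\widetilde W^\eps=1 .
\end{equation}
Since $\widetilde W^\eps(t)$ has the same weak limit as $W^\eps(t)$, we get
$W(t)\ge0$ and $\iint\tr W(t)\le1$ for almost every $t$. By weak continuity,
this holds for every $t$.

\smallskip
\underline{Proof of (b).} Evenness of $F$ means $[P,W]=0$. Convergence of the
even part at $t=0$ gives $W(0)=W^\ini_++W^\ini_-$. For even $\phi$, integrate
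\eqref{eq:weak} in time and pass to the limit:
\[
\langle F(t),\phi\rangle-\langle F(0),\phi\rangle
=\int_0^t\langle F,\T\phi\rangle\,dt' .
\]
Thus the Hermitian distribution $X=(\partial_t+\T)F$ is odd. On odd
distributions, $[P_0,\cdot]$ is left multiplication by $2P_0$, whose square is
$4\jv^2$. Hence $X=-i[P_0,Y]$ has exactly one odd solution, namely the
Hermitian distribution
\begin{equation}\label{eq:Yv}
Y=\frac i{4\jv^2}[P_0,X].
\end{equation}
By \eqref{eq:chain}, $X=-i[P_0,Y]$ is the equation in \eqref{eq:liouville}.
Both its sides lie in $H^{-1}_\loc(\R^7)$, because $\partial_tW$ does. Formula
\eqref{eq:Y} follows from \eqref{eq:Yv}, \eqref{eq:chain} and
$[P,\partial_tW]=-[\partial_tP,W]$.

\smallskip
\underline{Proof of (c).} Since $[P_0,\partial_tF]=0$ and
$[P_0,\partial_{v_j}F]=-[\alpha_j,F]$, formula \eqref{eq:Yv} reads
\[
4\jv^2Y=-i[\alpha\cdot E,F]
+\tfrac i2\Big[P_0,\big[\alpha_k,\partial_{x_k}F+B_{jk}\partial_{v_j}F\big]_+\Big].
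\]
As $B$ and $\partial_tA$ are locally bounded,
$Y-Y_0\in L^\infty_\loc(\R,H^{-1}_\loc)$. For $\phi$ supported in a ball $Q$
with respect to $x$, the H\"older and Sobolev inequalities in $x$ give
\[
|\langle Y_0,\phi\rangle|
\le C\|\nabla A_0\|_{L^3(Q)}\|F\|_2\|\phi\|_{L^2_vL^6_x}
\le C\|\nabla A_0\|_{L^3(Q)}\|\phi\|_{H^1}.
\]
These local spaces are preserved by the change of variables $v=\xi-A$.

\smallskip
\underline{Proof of (d).} Since $X$ is odd, Lemma~\ref{lem:algebra} yields
\begin{equation}\label{eq:spinv}
D_\pm F_\pm=[-L^\pm_j\Gamma_j\pm\Omega,F_\pm].
\end{equation}
Taking the trace gives $D_\pm f_\pm=0$. By Lemma~\ref{lem:mass}, the mass of
each species is conserved.

Suppose that the total mass is $1$, and fix $t$ with
$W^\eps(t)\rightharpoonup W(t)$. The probability densities
$\tr\widetilde W^\eps(t)$ converge vaguely to a probability density, so they
are tight. They dominate the entries of $\widetilde W^\eps(t)$, which
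therefore converge narrowly. By \eqref{eq:husimi},
$g_\eps*\rho^\eps\to\rho$ and $g_\eps*J^\eps\to J$ narrowly. For bounded
Lipschitz $\varphi$ we have $g_\eps*\varphi\to\varphi$ uniformly, so
$\rho^\eps$ and $J^\eps$ converge when tested with such $\varphi$. For the
nonnegative measures $\rho^\eps$ and $\rho^\eps+J^\eps_k$, this is equivalent
to narrow convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

We only have to recognize \eqref{eq:spinv} as \eqref{eq:spin}. The operator
$D_\pm$ is $\partial_t-\{\lambda_\pm,\cdot\}$, and
$D_\pm\Pi_\pm=\pm\frac12L^\pm_jS_j$. Hence
\[
H_{\rm be}=-[\Pi_\pm,D_\pm\Pi_\pm]=-\tfrac14L^\pm_j[S,S_j]=-L^\pm_j\Gamma_j .
\]
In the variables $(x,\xi)$ we have $\partial_{\xi_k}S=S_k$ and
$\partial_{x_k}S=-(\partial_kA_j)S_j$. Therefore
\[
\{\Pi_\mp,\Pi_\mp\}=\tfrac14\{S,S\}=\tfrac14B_{jk}S_jS_k,\qquad
H_{\rm pc}=\pm\Pi_\pm\Omega\Pi_\pm .
\]
Since $\Omega$ is even, $[H_{\rm pc},F_\pm]=\pm[\Omega,F_\pm]$. This proves
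\eqref{eq:spin}, and its trace is $D_\pm f_\pm=0$. As before, both equations
hold in $H^{-1}_\loc$ because the time derivatives lie in that space. Finally,
$\tr F=f_++f_-$, and \eqref{eq:alpha} gives
$\tr(\alpha_kF)=\hat v_k\tr(SF)=\hat v_k(f_+-f_-)$. \qed

\appendix

\section{Convergence of the whole family}\label{app:unique}

The two appendices are not used in the proofs above.

Let $A_0\in C^1(\R,H^s)$ with $s>5/2$, so that
$E,B\in C(\R,H^1\cap L^\infty)$. Let $G$ be the difference of the blocks
$F_\pm$ of two limits. By \eqref{eq:spinv},
\[
\partial_tG+b\cdot\nabla_{x,v}G=[M,G],\qquad G(0)=0,
\]
where $b=(\pm\hat v,L^\pm)$ and $M$ are bounded on bounded time intervals, and
$b$ is divergence-free. We use the commutator lemma of DiPerna and Lions
\cite[Lemma II.1]{DL}: if $b\in L^1_\loc(\R,H^1_\loc)$,
$G\in L^\infty(\R,L^2)$ and $\eta_\delta$ is a mollifier, then
$\eta_\delta*(b\cdot\nabla G)-b\cdot\nabla(\eta_\delta*G)\to0$ in $L^1_\loc$.

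Since $\tr(G[M,G])=0$, it follows that $u=\sqrt{1+\tr G^2}-1$ solves
$\partial_tu+b\cdot\nabla u=0$ with $u(0)=0$. Moreover
$0\le u\in L^\infty(\R,L^1)$. Testing with a cutoff on a large ball gives
$u=0$. So the limit is unique, and the whole family converges weakly$^*$.

\section{Counterexamples}

Let $G\ge0$ be a compactly supported matrix function in $L^2(\R^6)$ with
$\iint\tr G=1$. With the coherent states
$c_{q,p}(x)=g_\eps(x-q)^{1/2}e^{ip\cdot x/\eps}$, define
\[
\mathrm{Op}^\eps[G]=\iint|c_{q,p}\rangle\langle c_{q,p}|\otimes G(q,p)\,dq\,dp .
\]
This is a density operator. Its Wigner matrix $G*(g_\eps\otimes g_\eps)$ tends
to $G$ in $L^2$. It satisfies \eqref{eq:hyp}, and also the additional trace
condition of \cite{GLMMS}. In all the examples $A=0$, so $v=\xi$.

\subsection{The normalization}\label{app:normal}

Take for $R_\ini$ the operator $\mathrm{Op}^\eps[G]$ translated in $x$ by a
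vector of length $1/\eps$. Then $W^\ini_\pm=0$, so $W$ has mass $0$.

\subsection{The subsequence}\label{app:subseq}

Let $A_0=0$. Choose a unit vector $e_+$ with $\beta e_+=e_+$, and put
$e_-=\alpha_1e_+$ and $u_\pm(v)=\Pi_\pm e_\pm/|\Pi_\pm e_\pm|$. Then
$u_+^*\alpha_1u_-=1$ at $v=0$. Take a scalar $0\le b\in C_c^\infty(\R^6)$ with
$b(0,0)>0$ and $\iint b^2=\frac12$, supported where
$\operatorname{Re}(u_+^*\alpha_1u_-)>0$. Set
\[
w_t=b(x-t\hat v,v)\,u_++b(x+t\hat v,v)\,u_-,\qquad G_t=w_tw_t^* .
\]
The blocks of $G_t^\ev$ solve \eqref{eq:spinv}, which here is free transport.

Let $R$ be the solution that equals $\mathrm{Op}^\eps[G_{t_\eps}]$ at time
$t_\eps=\sin(1/\eps)$. Apply Theorems~\ref{thm:1} and \ref{thm:2} to
$R(t_\eps+\cdot)$ along sequences for which $t_\eps$ converges. Uniqueness for
free transport shows that $W^\eps(t)^\ev\rightharpoonup G_t^\ev$ for every
$t$, for the whole family. Thus \eqref{eq:hyp} holds and $W(t)=G_t^\ev$ has
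mass $1$. However, each $t\in[-1,1]$ equals $t_\eps$ for arbitrarily small
$\eps$, and for these $\eps$
\[
\int J_1^\eps(t)\,dx=\iint\tr(\alpha_1G_t)
>\iint\tr(\alpha_1G_t^\ev)=\int J_1(t)\,dx .
\]
The gap does not depend on $\eps$.

\subsection{The regularity of the multiplier}\label{app:Y}

Let $a$ be smooth and supported in the unit ball, with $a=1-|x|^2$ for
$|x|\le\frac12$. In the potential $a$, the set
$U=\{\jv-1+|x|^2<\frac15\}$ is invariant under the electron flow, and
\[
g=(1+x_1v_2-x_2v_1)\mathbf 1_U\ge0
\]
is stationary, being a function of energy and angular momentum. By parity,
\[
\kappa:=-\iint g\,v_2\,\partial_1a=2\iint_Ux_1^2v_2^2>0 .
\]
For $k\in\mathbb Z^3\setminus\{0\}$ let $z_k=k/|k|^2$ and
$\ell_k=\frac18|k|^{-13/4}$. For $k'\ne k$ we have
$|z_k-z_{k'}|=|k-k'|/(|k||k'|)\ge\frac12|k|^{-2}$, so the balls with centers
$z_k$ and radii $\ell_k$ are disjoint. Define
\[
A_0(x)=\sum_ka\Big(\frac{x-z_k}{\ell_k}\Big),\qquad
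f(x,v)=c\sum_k\frac1{\ell_k}\,g\Big(\frac{x-z_k}{\ell_k},v\Big),
\]
with $c$ chosen so that $\iint f=1$. Since $\sum\ell_k<\infty$, we have
$A_0\in H^1$ and $f\in L^2$.

Take $R_\ini=\mathrm{Op}^\eps[\frac12f\Pi_+]$ and any limit $W$. Each rescaled
copy of $U$ is invariant, and the Vlasov equation has smooth coefficients
there. Hence $f_+(t)=f$ on these copies. They carry all the mass, so
$f_+(t)=f$ and $f_-=0$ everywhere. Using
$[\beta\alpha_1,\alpha_j]=2\delta_{1j}\beta$ and $\beta^\ev=S/\jv$, we find
\[
\tr\big(\beta\alpha_1[\alpha\cdot\nabla A_0,W]\big)=\frac2{\jv}\,f\,\partial_1A_0 .
\]
By Theorem~\ref{thm:1}(c), $Y\in H^{-1}_\loc(\R^7)$ would therefore imply
$f\partial_1A_0\in H^{-1}_\loc(\R^7)$.

The functions $\varphi_\delta(x)=(|x|^2+\delta^2)^{-1/8}$ satisfy
$|\nabla\varphi_\delta|\le|x|^{-5/4}$ and are bounded in $H^1_\loc$. But
\[
-\iint f\,\partial_1A_0\;v_2\,\varphi_\delta
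=c\kappa\sum_k\ell_k\varphi_\delta(z_k)+O\Big(\sum_k\ell_k^2|k|^{5/4}\Big).
\]
The error is finite and independent of $\delta$. The main sum increases to
$\frac18\sum|k|^{-3}=\infty$ as $\delta\to0$. Multiplying $v_2\varphi_\delta$
by fixed cutoffs in $(t,x,v)$, we conclude that
$Y\notin H^{-1}_\loc(\R^7)$.

\end{document}
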